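\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{a4wide}

\newcommand{\Minimum}{\textit{minimum}}
\newcommand{\Insert}{\textit{insert}}
\newcommand{\Extractmin}{\mbox{\textit{extract-min}}}
\newcommand{\Settle}{\textit{settle}}
\newcommand{\Resize}{\textit{resize}}
\newcommand{\Refill}{\textit{refill}}
\newcommand{\key}{\mathit{key}}

\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Shielded Heaps: A Shorter Route to Optimal In-Place Priority Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A priority queue holding $n$ elements is \emph{in-place} if it occupies
the first $n$ cells of an array and $O(1)$ further words. Edelkamp,
Elmasry, and Katajainen proved that such a priority queue can support
\Minimum{} and \Insert{} in $O(1)$ worst-case time, and \Extractmin{} in
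$O(\lg n)$ worst-case time with at most $\lg n+O(1)$ element
comparisons. We give a simpler, self-contained proof. In their data
structure, the operations work on a heap in which several repairs may be
under way at once. In ours, a constant number of smallest elements are
kept sorted at the end of the array and shield the heap from the
operations. One background process owns the heap and finishes each task
before it starts the next. The process follows a periodic timetable, so
the worst-case bounds are obtained by counting its steps.
\end{abstract}

\section{Introduction}

The binary heap of Williams \cite{Wil64} is the classical
\emph{in-place priority queue}: 1)~its $n$ elements fill the first $n$
cells of an array, 2)~it needs only $O(1)$ additional words, and 3)~it
offers the operations \Minimum{}, \Insert{}, and \Extractmin{}. Its
\Insert{} takes logarithmic time, and its \Extractmin{} makes about
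$2\lg n$ element comparisons. Since a priority queue can sort, a
constant-time \Insert{} forces $\lg n-O(1)$ comparisons on
\Extractmin{}. Table~\ref{table:history} shows how this target was
approached.

\begin{table}[b!]
\caption{\label{table:history}Extra words of space and worst-case
numbers of element comparisons, for $n$ elements and $w$-bit words.}
\medskip
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Data structure} & \textbf{Space} & \Insert{} & \Extractmin{}\\
\hline
binary heaps \cite{GM86} & $O(1)$ & $\lg\lg n+O(1)$ & $\lg n+\log^* n+O(1)$\\
queues of pennants \cite{CMP88} & $O(1)$ & $O(1)$ & $3\lg n+\log^* n+O(1)$\\
multipartite queues \cite{EJK08} & $O(n)$ & $O(1)$ & $\lg n+O(1)$\\
weak heaps \cite{EEK13} & $n/w+O(1)$ & $O(1)$ & $\lg n+O(1)$\\
strengthened lazy heaps \cite{EEK14} & $O(1)$ & $O(1)$ & $\lg n+O(1)$\\
shielded heaps [this paper] & $O(1)$ & $O(1)$ & $\lg n+O(1)$\\
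\hline
\end{tabular}
\end{table}

Gonnet and Munro \cite{GM86} lowered the comparison counts for binary
heaps, and showed that binary heaps cannot meet the target. Carlsson,
Munro, and Poblete \cite{CMP88} obtained constant-time insertion
in-place. The target was then met with $O(n)$ extra words \cite{EJK08},
with $O(n)$ extra bits \cite{EEK13}, and in-place with amortized bounds
\cite{EK13}. Finally, Edelkamp, Elmasry, and Katajainen \cite{EEK14} met
it in-place and in the worst case; see \cite{EEK15,EEK17} for the
conference and journal versions. Their \emph{strengthened lazy heap} is
the only earlier solution known to us. Brodal, Nielsen, and Truelsen
\cite{BNT15} achieve the same running times while storing nothing but
the array and $n$, but they require distinct elements and do not obtain
the comparison bound.

Most of the difficulty in \cite{EEK14} comes from letting \Extractmin{}
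enter a heap that is only partly repaired. A bulk insertion has a moving
frontier, which must itself support minimum extraction. A second process
moves the border between the two layers of the heap, and a third
searches the elements that the heap returns to the insertion buffer.
Subtrees have to be locked, and one has to check what happens when
procedures meet.

We prove the same theorem without these devices. A \emph{shielded heap}
answers all requests from a sorted \emph{reserve} of $O(1)$ smallest
elements. Behind the reserve, one sequential process works on the heap,
and no other procedure sees its intermediate states. Two observations
make so small a reserve sufficient.
\begin{enumerate}
\item[1)] With a suitable numbering of the nodes, a forest of heaps can
absorb or release $\Theta(\lg n)$ elements in $O(\lg n)$ worst-case
time. This is the cost of only $O(1)$ extractions. The role of a cell in
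the forest depends only on its index, so there is no border between
layers to move.
\item[2)] If the process compares elements only in the first half of
each period of a fixed timetable, then \Extractmin{} can run it for a
whole period, wherever it was suspended, within the comparison bound.
\end{enumerate}

The other ingredients are known. From \cite{EEK14} we keep an insertion
buffer and the two-layer sift-down, which ends either by exchanging
subtrees in a structure of logarithmic size or by a binary search on the
path \cite{Car87,GM86}. Our small structures are binomial trees
\cite{Vui78}, laid out as in \cite{BNT15,CMP88}. Appending a new root
above two heaps is the idea of the post-order heap \cite{HZ04}, and
letting the lowest set bit of a counter choose the trees to be joined
appears in \cite{BNT15}. Prefix minima over the roots come from
\cite{EJK08}. Setting the smallest elements aside while batch work
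proceeds is familiar from priority queues for external and cached memory
\cite{BK98,San00}. We prove what we need of all these.

We use the standard word RAM, where a word can hold an array index and
$\lfloor\lg x\rfloor$ can be computed in $O(1)$ time \cite{FW93}.
Elements are only compared and moved, and need not be distinct. A
\emph{step} is a computation that takes $O(1)$ time and makes at most
one element comparison. A change is \emph{planned} by steps that move no
elements and record their findings in $O(1)$ words. It is then
\emph{carried out} by swaps, with no further element comparisons.
Sections~\ref{sec:blocks} and~\ref{sec:forest} describe ordinary
sequential procedures, and Section~\ref{sec:shield} schedules them.

\section{Blocks: Trading Moves for Comparisons}
\label{sec:blocks}

An array $B[0\,..\,2^t-1]$ is a \emph{block} if $t=0$, or if both of its
halves are blocks and $B[0]\le B[2^{t-1}]$. Thus $B[0]$ is a minimum.
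Equivalently, $B$ is a heap-ordered binomial tree in which the parent of
an index is found by clearing its lowest set bit.

To build a block we use Floyd's method \cite{Flo64}. We visit the
indices from right to left, and sift each element down by swapping it
with its smallest child as long as that child is smaller. A node with
$k$ children has height $k$, and its descendants have fewer children, so
its sift-down takes $O(k^2+1)$ time. At most $2^{t-k}$ nodes have $k$
children. The total time is therefore $O(2^t)$.

Suppose that $B[0]$ is to be replaced by $x$. To plan this, keep a
running minimum, initially $x$. For $k=0,\dots,t-1$, compare $B[2^k]$
with it, and set bit $k$ of a word if $B[2^k]$ becomes the new running
minimum. To carry out the plan, put $x$ in $B[0]$ and, for each set bit
$k$ in increasing order, exchange the subarrays $B[0\,..\,2^k-1]$ and
$B[2^k\,..\,2^{k+1}-1]$. By induction, once the bits below $k$ have been
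handled, the first $2^k$ cells form a block headed by the running
minimum after $k$ comparisons, and the other cells are untouched. Fewer
than $2^t$ swaps are made.

\begin{example}
When $1$ is replaced by $9$ in $[1,4,2,7,3,5,6,8]$, the plan inspects
$4$, $2$, and $3$, and sets bits $0$ and $1$. The two exchanges give
$[2,7,4,9,3,5,6,8]$.
\end{example}

\begin{lemma}
\label{lem:block}
A block of size $b$ can be built in-place in $O(b)$ time. The
replacement of its first element can be planned in $\lg b$ steps and
carried out in $O(b)$ time. The plan identifies the new first element.
\end{lemma}

\section{Block Forests: Growing One Node at a Time}
\label{sec:forest}

A \emph{block forest} is a forest of heap-ordered binary trees whose
leaves are blocks of logarithmic size.

\emph{Shape.} Every positive integer can be written in exactly one way
as $2^r(2j+3)$ with $r\ge0$ and $j\ge-1$. We identify this integer with
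the \emph{node} $(r,j)$. Its \emph{rank} is $r$, and its \emph{side} is
the parity of $j$. The parent of $(r,j)$ is $(r+1,\lfloor j/2\rfloor)$,
so its $i$th ancestor is $(r+i,\lfloor j/2^i\rfloor)$. The odd integers
are the leaves. For $r>0$ the children are $(r-1,2j)$ and $(r-1,2j+1)$,
the first being absent if $j=-1$. As an integer, the parent exceeds the
node by $3\cdot2^r$ if $j$ is even, and by $2^r$ if $j$ is odd.

The forest consists of the nodes $1,\dots,M$, for some $M$. It contains
all descendants of its nodes, and its ranks are at most
$h=\lfloor\lg M\rfloor$. A \emph{root} is a node of the forest whose
parent exceeds $M$. A root of rank $r$ lies in $(M-3\cdot2^r,M]$, while
nodes of rank $r$ on the same side are at least $4\cdot2^r$ apart. Hence
each side has at most one root of each rank, and it can be found in
$O(1)$ time.

\begin{example}
For $M=12$ the roots are $8$, $11$, and $12$. Below $8$ hangs the path
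$4,2,1$. The children of $12$ are $6$ and $10$, and their children are
$3,5$ and $7,9$. Node $13$ will be a new leaf, and node $14$ will join
$11$ and $13$.
\end{example}

\emph{Layout.} The nodes are stored in increasing order from the start
of the array. An inner node holds one element. A leaf $v$ holds a block
of size $b(v)$, the smallest power of two with $16^{b(v)}>v$. Thus
\begin{equation}
\label{eq:size}
\tfrac14\lg v<b(v)\le\max\{1,\tfrac12\lg v\}.
\end{equation}
Let $S(v)$ be the number of cells used by the nodes $1,\dots,v$. For
$s=1,2,4,\dots$, the block size rises by $s$ at node $16^s$. Counting
the leaves from there to $v$ gives
\[
S(v)=v+(b(v)-1)\lceil v/2\rceil-\tfrac12\sum_{s<b(v)}s\,16^s ,
\]
where $s$ ranges over powers of two. We store the last sum for $v=M+1$;
it gains or loses at most one term when $M$ changes by one. Reducing it
modulo $16^{b(v)}$ gives the sum for any smaller $v$. So every node can
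be located in $O(1)$ time. By (\ref{eq:size}), the size $m=S(M)$ of the
forest is $\Omega(M(h+1))$, that is,
\begin{equation}
\label{eq:height}
h+\lg(h+1)\le\lg m+O(1).
\end{equation}

\emph{Order.} The \emph{key} of a node is the element in its first cell.
We require that no key be smaller than the key of its parent. A root is
\emph{marked} if its key is smaller than the keys of all roots of lower
rank on its side. The marks are kept in two vectors of $h+1$ bits, one
per side, indexed by rank.

Among the roots of one side with rank below $r$, the highest marked one
has a smallest key. This has two consequences. First, one comparison
between the two sides locates a minimum of the forest. Second, if the
marks of a side are correct below rank $r$, the others can be recomputed
in $h-r+1$ steps, by passing through the ranks $r,\dots,h$ with a running
minimum.

\emph{Replacement.} Suppose that the key of a root $v$ of rank $r$ has
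been overwritten with $x$. We plan the repair as follows.
\begin{enumerate}
\item[1)] Descend from $v$ to a leaf, always going to a child with the
smallest key. Let the path be $v=u_r,u_{r-1},\dots,u_0$. Only $u_0$ is
recorded, since its ancestors can be computed. Below $v$, the keys do
not decrease along the path.
\item[2)] If $r>0$ and $x\le\key(u_0)$, find by binary search the largest
$i\in\{1,\dots,r\}$ with $x\le\key(u_{i-1})$. Otherwise set $i=0$, and
plan the replacement of the first element of the block $u_0$ by $x$.
\item[3)] The future key of $v$ is now known. It is given by
Lemma~\ref{lem:block} if $r=0$, it is $x$ if $i=r>0$, and it is
$\key(u_{r-1})$ otherwise. Using this element as the key of $v$,
recompute the marks of its side from rank $r$ upwards.
\end{enumerate}
To carry out the plan, swap $x$ down the path to $u_i$ and, if $i=0$,
carry out the plan for the block. This takes $O(h+1)$ time. Each key
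that moves up is at most $x$, at most the key of its former sibling, and
a minimum of its former subtree. If $i>0$, then $x$ is at most the keys
of the children of $u_i$. So the order is restored. By (\ref{eq:size})
and (\ref{eq:height}), the number of planning steps is at most
\[
r+\bigl(\lg(h+1)+O(1)\bigr)+(h-r+1)\le\lg m+O(1).
\]

\emph{Growing and shrinking.} We add node $M+1$ using the elements that
follow the forest in the array. If it is a leaf, we build its block.
Otherwise its children are former roots, and we treat its element as the
$x$ above, omitting part~3. To drop node $M$, which is a root, we just
decrement $M$. After either change we recompute all marks. The time is
$O(h+1)$.

\begin{lemma}
\label{lem:forest}
A block forest of size $m\ge2$ uses $O(1)$ extra words, and a root
holding its minimum can be located in one step. After the key of a root
is overwritten, the repair can be planned in at most $\lg m+c_0$ steps,
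for an integer constant $c_0\ge0$, and carried out in $O(\lg m)$ time. A
node can be added or dropped in $O(\lg m)$ time.
\end{lemma}

\section{Shielded Heaps: Working Behind a Reserve}
\label{sec:shield}

A \emph{shielded heap} divides the array into three parts:
\[
\underbrace{a[1]\ \cdots\ a[m]}_{\text{block forest}}\quad
\underbrace{a[m+1]\ \cdots\ a[p]}_{\text{buffer}}\quad
\underbrace{a[p+1]\ \cdots\ a[n]}_{\text{reserve}}.
\]
The reserve holds $n-p$ smallest elements, in non-increasing order. The
buffer is unsorted, but we aim to have its minimum in its first cell. To
this end, $\Settle(i)$ swaps $a[i]$ with $a[m+1]$ if $a[i]$ is smaller.
To \emph{scan} the buffer is to call $\Settle(i)$ for $i=m+2,\dots,p$,
with $p$ read when the scan starts.

\emph{Operations.} The forest belongs to a background process, which the
operations advance. The constant $K$ and the parameter $L=\lg n+O(1)$
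are fixed below.
\begin{description}
\item[\normalfont\Minimum{}:] Return $a[n]$.
\item[\normalfont\Insert{}:] Append the new element and swap it into its
sorted position in the reserve. Increment $p$, which passes the largest
element of the reserve to the buffer, and call $\Settle(p)$. Run the
process for $K$ steps.
\item[\normalfont\Extractmin{}:] Remove $a[n]$, which is the result, and
decrement $n$. Run the process for $2L+K$ steps.
\end{description}
We call the last two operations \emph{updates}. Apart from the work of
the process, \Insert{} leaves the size of the reserve unchanged and
\Extractmin{} lowers it by one. Both keep the reserve sorted and made up
of smallest elements.

\emph{Epochs.} The process works in \emph{epochs}. At the start of an
epoch the reserve is \emph{full}: it has $c+1$ elements, for a constant
$c$ fixed below. Let $P$ be the value of $p$ at that time, and set
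\[
\ell=\lfloor\lg P\rfloor,\qquad q=\lfloor\ell/4\rfloor,\qquad
L=\ell+c_0+3 .
\]
For now we assume $P\ge P_0$, where the constant $P_0\ge16$ is so large
that $L/5\le q$ for all such $P$. We shall see that the epoch lasts for
at most $q$ updates. To leave room for them, we immediately reset $M$ to
the largest value with $S(M)<P-q$, and set $m=S(M)$. The process then
performs one \Resize{}, followed by as many \Refill{} tasks as are
needed.
\begin{description}
\item[\normalfont\Resize{}:] Add or drop nodes to bring the forest to its
new size. Scan the buffer.
\item[\normalfont\Refill{}:] Locate the minimum of the forest. Then, in a
single step, compare it with $a[m+1]$, swap the smaller of the two with
$a[p]$, and decrement $p$. If that element came from the forest, repair
the forest; otherwise scan the buffer.
\end{description}
The epoch ends as soon as a task ends with the reserve full. The current
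update then forfeits its remaining steps and sets up the next epoch.

\emph{Sizes.} Consider the first $q$ updates of an epoch, or all of them
if there are fewer. Each \Refill{} adds one element to the reserve and
starts only if the reserve is not full. So there are never more refills
than extractions, and $|p-P|\le q$. By the choice of $M$ and by
(\ref{eq:size}), we have $m<P-q\le S(M+1)\le m+\ell/2$. Hence
\begin{equation}
\label{eq:buffer}
1\le p-m\le 2q+\ell/2\le\ell .
\end{equation}

Assume inductively that the previous epoch obeyed its bound on the
number of updates. Then the threshold $P-q$ has moved by $O(\ell)$ since
that epoch began. As $S(v)\le v^2$, both the old and the new $M$ are
$\Omega(\sqrt P)$, so every leaf between them has $\Omega(\ell)$ cells.
Thus $M$ changes by $O(1)$. Setting up the epoch therefore takes $O(1)$
time, and \Resize{} takes $O(\ell)$ time by Lemma~\ref{lem:forest} and
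(\ref{eq:buffer}). None of these bounds depends on $c$ or $K$. We choose
the integer $c$ so that \Resize{} takes at most $cL$ steps, and set
$K=10c$.

\emph{Correctness.} Between tasks, the forest is valid and $a[m+1]$ is a
minimum of the buffer. For the forest this follows from
Lemma~\ref{lem:forest}, because only the process touches it. For the
buffer, note that \Settle{} never increases $a[m+1]$, and that every cell
joining the buffer after a scan has started is settled by its own
\Insert{}. So a scan establishes the property, however it is interleaved
with updates, and updates preserve it. A \Refill{} from the forest also
preserves it: it takes the last cell of the buffer, which by
(\ref{eq:buffer}) is not the first. Consequently, every \Refill{} passes
a minimum of $a[1\,..\,p]$ to the left end of the reserve, as required.

\emph{Timetable.} The steps of an epoch are grouped into \emph{rounds} of
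$2L$ steps, and elements may be compared only in the first half of a
round. A \Resize{} gets exactly $c$ rounds and works in their first
halves. A \Refill{} gets exactly one round. Its first half holds the two
initial steps, followed by either the scan or the planning of the
repair. These fit by (\ref{eq:buffer}) and Lemma~\ref{lem:forest}. Its
second half carries out the plan, if any, with the $O(\ell)$ work cut
into $L$ steps. Unused steps are spent idling, and a task ends with the
last step of its last round.

Suppose that the epoch is still running after $k\le q$ updates, $e$ of
them extractions. The process has then made exactly
\[
2Le+Kk
\]
steps. It has completed at least $e$ rounds, and so at least $e-c$
refills. The reserve therefore holds at least $(c+1)-e+(e-c)=1$
element. On the other hand, the process has not completed $c+e$ rounds,
since the \Resize{} and $e$ refills would have left the reserve full and
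ended the epoch. Hence $Kk<2Lc$, that is, $k<L/5\le q$. In particular,
the epoch cannot still be running after $q$ updates, which completes the
induction.

\begin{lemma}
\label{lem:epoch}
An epoch lasts for at most $q$ updates, and the reserve is non-empty
after each of them.
\end{lemma}

\emph{Small sizes.} Let $n_0=P_0+c+1$. Initially, and whenever an epoch
ends with $n<n_0$, we sort the whole array in non-increasing order and
keep it so, with no background process. When $n$ reaches $n_0$, we take
the last $c+1$ elements as the reserve, build the forest for $P=P_0$, and
start an epoch. Each of these actions takes $O(1)$ time.

\emph{Costs.} By Lemma~\ref{lem:epoch}, $a[n]$ is a minimum whenever the
priority queue is non-empty, so the operations are correct. An \Insert{}
takes $O(c+K)=O(1)$ time. An \Extractmin{} takes $O(L)$ time. Any $2L$
consecutive steps of an epoch contain exactly $L$ steps from first
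halves, so the process makes at most $L+K$ element comparisons during an
\Extractmin{}. Since $n\ge P-q\ge P/2$, we have $L\le\lg n+O(1)$. All
rearrangement is by swaps, and no swap is split between steps, so the
elements fill $a[1\,..\,n]$ between operations. The parameters, the
marks, and the variables of the one suspended task take $O(1)$ words.
This proves the theorem.

\begin{theorem}
A shielded heap stores its $n$ elements in the first $n$ cells of an
array and uses $O(1)$ extra words. In the worst case, \Minimum{} and
\Insert{} take $O(1)$ time, and \Extractmin{} takes $O(\lg n)$ time and
makes at most $\lg n+O(1)$ element comparisons.
\end{theorem}

It is remarked in \cite{EEK14} that \Extractmin{} can be limited to
$(1+\varepsilon)\lg n+O(1)$ element moves, for any fixed
$\varepsilon>0$. The same holds here. Take a large constant $g$ that is
a power of two, replace $16$ by $2^g$ in the layout, and set
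$q=\lfloor\ell/g\rfloor$. The blocks and the buffer then have
$O(\ell/g)$ elements. Choose $c$ so that \Resize{} can be spread out to
at most $\ell/g$ moves per round, and set $K=4cg$. The count above gives
$k<L/(2g)\le q$ for a large enough $P_0$. In a repair with $i=0$, first
swap $x$ with the key of $u_0$, so that the path and the block can be
handled side by side. Shift the keys of the path by one move per step,
keeping the displaced element in a temporary variable and writing it
into the hole whenever the process is suspended. For large $P_0$, an
\Extractmin{} meets at most three rounds and at most $L+K$ steps from
second halves. It thus makes at most $\ell+O(\ell/g)+O(1)$ moves.

\section{Conclusions}

We reproved the theorem of Edelkamp, Elmasry, and Katajainen from three
facts: 1)~a small binomial tree can be repaired with one comparison per
level by exchanging subarrays, 2)~a forest with such trees as leaves can
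grow and shrink in logarithmic time, and 3)~a constant number of smallest
elements can cover the resulting delay. We made no attempt to keep the
additive constant small.

The argument of Section~\ref{sec:shield} uses nothing about the forest
beyond its possible sizes and Lemma~\ref{lem:forest}. In particular, it
needs no invariant for a heap under repair, and this is where the proof
becomes shorter.

\end{document}
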